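# Locally-adaptive Online Nonparametric Regression with a Single Tree: a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liautaud, Gaillard and Wintenberger showed that an efficient online forecaster can compete with Hölder functions at optimal rates, while adapting both to their local Hölder constants and to the exp-concavity of the losses. Their argument aggregates many separately trained chaining trees and assumes regret bounds for two subroutines. We derive their bounds, in every dimension and for every exponent $\alpha\in(0,1]$, from one tree and one multiplicative update. The forecaster only competes with constants and keeps the sum of its gradients small on each cell. Chaining then enters the analysis as a telescoping sum, and no chaining coefficient has to be learned. The proof invokes no regret bound from the literature. We also give a brief derivation of the theorem for the original algorithm.

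## 1 Introduction

In online regression, inputs $x_1,x_2,\dots$ from a set $\mathcal X\subset\mathbb R^d$ are presented one at a time. The forecaster answers $x_t$ with a prediction $\hat y_t\in\mathbb R$ and then pays $\ell_t(\hat y_t)$, where the convex loss $\ell_t$ may be chosen by an adversary. Its *regret* after $T$ rounds against a function $f:\mathcal X\to\mathbb R$ is

$$\operatorname{Reg}_T(f):=\sum_{t=1}^T\ell_t(\hat y_t)-\sum_{t=1}^T\ell_t(f(x_t)).$$

A competitor may be steep in one region and nearly flat elsewhere, and a good regret bound should charge each region only for the variation found there. The main theorem of Liautaud, Gaillard and Wintenberger (2025a), henceforth LGW, provides such a bound for all prunings of a dyadic tree at once. It is their Theorem 2, stated for all $d$ and $\alpha$ in their Appendix B.

This paper reaches the same bounds by a shorter route. Let $g_t$ be the gradient of $\ell_t$ at $\hat y_t$. Over the rounds that fall in a given cell, and for any constant $\gamma$,

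$$\sum_t g_t\big(\hat y_t-f(x_t)\big)=\sum_t g_t(\hat y_t-\gamma)+\sum_t g_t\big(\gamma-f(x_t)\big).$$

The first sum on the right is a regret against a constant. If $\gamma$ is close to the values of $f$ on the cell, the second is small as soon as the gradients nearly cancel on every subcell. Both requirements say that $\sum_t g_t\,h(\hat y_t)$ is small for an affine function $h$, namely $h(y)=y-\gamma$ or $h(y)=\pm1$. A single potential argument enforces them together.

### 1.1 Related work

#### 1.1.1 Online nonparametric regression and local adaptivity

Rakhlin and Sridharan (2014, 2015) identified the minimax rates. Gaillard and Gerchinovitz (2015) and Cesa-Bianchi et al. (2017) turned the chaining method of Dudley (1967) into algorithms for known regularity. Kuzborskij and Cesa-Bianchi (2020) obtained local adaptivity by competing with prunings, at slower rates.

LGW combined optimal rates with local adaptivity in two layers. They train chaining trees with a parameter-free subroutine, and aggregate these trees with a second-order subroutine for sleeping experts. Their later extension to Besov spaces (Liautaud et al., 2025b) again learns each coefficient with a parameter-free subroutine. We know of no earlier proof of the LGW bounds that dispenses with learning the coefficients. From LGW we keep the tree, the grid of constants and the telescoping expansion of the competitor.

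#### 1.1.2 Betting and defensive forecasting

Our update is that of iProd (Koolen and van Erven, 2015), which builds on Cesa-Bianchi et al. (2007) and Gaillard et al. (2014). Without the two functions $h=\pm1$, our algorithm would be iProd run on constant experts that sleep outside their cells (Freund et al., 1997). Adapting to curvature through a second-order bound on the linearized regret is the principle of MetaGrad (van Erven and Koolen, 2016).

Choosing a prediction so that a set of bettors cannot gain is defensive forecasting (Vovk et al., 2005). Vovk (2005) deduced regret bounds from the calibration and resolution of such forecasts. Noarov and Roth (2026) predict at the root of an affine test, as we do, in the context of online boosting. Cancellation of gradients, including on groups of inputs, is studied by Angelopoulos et al. (2025) under the name of gradient equilibrium.

| | LGW | This paper |
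|---|---|---|
| Structure | a tree with about $2B\sqrt T$ chaining trees in each node | one tree |
| Regret bounds assumed of subroutines | two | none |
| Gradients evaluated per round | order $\sqrt T\log T$ | one |
| Time per round | order $\sqrt T\log^2T$ | order $\sqrt T\log^2T$ |

*Table 1: The two constructions, for a core tree of depth $O(\log T)$.*

### 1.2 Contributions and outline of the paper

Our contribution is the observation that regret against constants and cancellation of gradients, cell by cell, already imply the LGW bounds, including the fast rate for exp-concave losses.

Section 2 presents a forecaster with these two properties (Theorem 1). Section 3 states its locally adaptive regret (Theorem 2). Appendices A and B contain the entire proof.

This forecaster differs from that of LGW. To cover their statement for their own algorithm as well, we add Theorem 3. Its proof, in Appendix C, is a condensed version of their argument and is not needed for Theorem 2.

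## 2 Betting on a single tree: an approach without subroutines

**Setting and notations.** The set $\mathcal X\subset\mathbb R^d$ is bounded, and $|\mathcal X'|$ denotes the sup-norm diameter of $\mathcal X'\subset\mathcal X$. As in LGW, each $\ell_t$ is convex and $G$-Lipschitz with a minimizer in $[-B,B]$, and $T,G,B$ are known. A loss is $\eta$-exp-concave if $e^{-\eta\ell_t}$ is concave on $[-B,B]$.

We let $g_t\in[-G,G]$ be a subgradient of $\ell_t$ at $\hat y_t$, taken to be $0$ if $\hat y_t$ is a minimizer. Hence

$$g_t\ge0\ \text{ if }\hat y_t=B,\qquad g_t\le0\ \text{ if }\hat y_t=-B.\tag{1}$$

In this section we take $G=B=1$. In general, one runs the algorithm on the losses $y\mapsto\ell_t(By)/(GB)$ and multiplies its predictions by $B$.

### 2.1 Cells and tests

Enclose $\mathcal X$ in a cube of side $|\mathcal X|$ and halve all sides repeatedly. This defines a tree whose nodes $n$ carry cells $\mathcal X_n\subset\mathcal X$. The root has depth $1$ and cell $\mathcal X$. Every cell is partitioned by its $2^d$ children, and $|\mathcal X_n|\le|\mathcal X|2^{-(\mathrm d(n)-1)}$, where $\mathrm d(n)$ is the depth of $n$. We write $\mathrm p(n)$ for the parent of $n$, and

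$$T_n=\{t\le T:x_t\in\mathcal X_n\},\qquad S_n=\sum_{t\in T_n}g_t .$$

A node is *visited* if $T_n\ne\emptyset$.

Fix a finite subtree $\mathcal T_0$ containing the root, called the *core tree*, with node set $\mathcal N(\mathcal T_0)$ and depth $\mathrm d(\mathcal T_0)$. The algorithm uses all nodes of depth at most

$$D=\mathrm d(\mathcal T_0)+\big\lfloor\tfrac1d\log_2T\big\rfloor .$$

The $D$ such nodes whose cells contain $x$ form $\mathtt{path}(x)$.

**Definition 1 (Tests and rates).** Let $\Gamma$ be the set of midpoints of the partition of $[-1,1]$ into $\lceil\sqrt T\rceil$ equal intervals. The sets of *tests* and *rates* are

$$\mathcal H=\{y\mapsto y-\gamma:\gamma\in\Gamma\}\cup\{y\mapsto1,\ y\mapsto-1\},\qquad \mathcal R=\Big\{2^{-i}:i\in\mathbb N,\ \tfrac1{10\sqrt T}\le2^{-i}\le\tfrac14\Big\}.$$

Every point of $[-1,1]$ is within $T^{-1/2}$ of $\Gamma$. We set $\Lambda=\log(TD|\mathcal H||\mathcal R|)$, so that $\Lambda\ge1$ and $\Lambda=O(\log(2TD))$.

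### 2.2 The algorithm: predicting at the zero of an affine function

Each triple of a node, a test and a rate is a bettor with a wealth $W_{n,h,\lambda}$.

> **Algorithm 1.** Start with all wealths equal to $1$. For $t=1,\dots,T$:
>
> 1. Receive $x_t$ and form $\displaystyle A_t(y)=\sum_{n\in\mathtt{path}(x_t)}\ \sum_{h\in\mathcal H}\ \sum_{\lambda\in\mathcal R}\lambda\,W_{n,h,\lambda}\,h(y)$.
> 2. Predict $\hat y_t$, the zero of $A_t$ clipped to $[-1,1]$.
> 3. Receive $g_t$. For all $n\in\mathtt{path}(x_t)$, $h\in\mathcal H$ and $\lambda\in\mathcal R$, multiply $W_{n,h,\lambda}$ by $1+\lambda g_th(\hat y_t)$.

Since $|\lambda g_th(\hat y_t)|\le1/2$, wealths stay positive. Thus $A_t$ is affine with positive slope and has a unique zero.

**First result.** The algorithm passes every test on every cell.

**Theorem 1.** *Let $G=B=1$. For every node $n$ of depth at most $D$ and every $h\in\mathcal H$, Algorithm 1 satisfies*

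$$\sum_{t\in T_n}g_th(\hat y_t)\le3\sqrt{\Lambda\sum_{t\in T_n}g_t^2h(\hat y_t)^2}+12\Lambda,\tag{2}$$

$$|S_n|\le6\sqrt{\Lambda|T_n|}.\tag{3}$$

The proof is in Appendix A.

**Complexity.** A round takes one gradient and $O(D|\mathcal H||\mathcal R|)=O(D\sqrt T\log(2T))$ arithmetic operations. Only visited nodes need to be stored.

## 3 Locally adaptive regret against Hölder competitors

Let $\alpha\in(0,1]$ and let $f:\mathcal X\to[-B,B]$ be $\alpha$-Hölder. Its local constants $L_n(f)$ satisfy $|f(x)-f(x')|\le L_n(f)\|x-x'\|_\infty^\alpha$ for $x,x'\in\mathcal X_n$. The oscillation of $f$ on $\mathcal X_n$ is therefore at most

$$\omega_n=L_n(f)\,|\mathcal X|^\alpha\,2^{-\alpha(\mathrm d(n)-1)}.$$

To treat the three regimes together, set $\rho(0)=0$ and, for $N\ge1$,

$$\rho(N)=\begin{cases}\sqrt N&\text{if }d<2\alpha,\\ \sqrt N\max\{1,\log_2N\}&\text{if }d=2\alpha,\\ N^{1-\alpha/d}&\text{if }d>2\alpha,\end{cases}\qquad \varphi=\begin{cases}|2^{d/2-\alpha}-1|^{-1}&\text{if }d\ne2\alpha,\\ 1/d&\text{if }d=2\alpha.\end{cases}$$

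In all cases $\rho(N)\ge\max\{\sqrt N,N^{1-\alpha/d}\}$ for $N\geq 1$.

**Definition 2 (Pruning).** A pruning is a subtree $\mathcal T$ of $\mathcal T_0$, with the same root, whose leaf cells partition $\mathcal X$. Its set of leaves is $\mathcal L(\mathcal T)$, and $\mathcal P(\mathcal T_0)$ is the set of all prunings.

**Second result.** Algorithm 1 uses neither $\alpha$, nor the constants $L_n(f)$, nor the curvature of the losses. It nevertheless adapts to all three.

**Theorem 2.** *Let $T,d\ge1$. For every $\alpha\in(0,1]$ and every $\alpha$-Hölder $f:\mathcal X\to[-B,B]$, Algorithm 1 satisfies*

$$\operatorname{Reg}_T(f)\le\inf_{\mathcal T\in\mathcal P(\mathcal T_0)}\Big\{\beta_1\sqrt{T|\mathcal L(\mathcal T)|}+\beta_2|\mathcal L(\mathcal T)|+G\psi\sum_{n\in\mathcal L(\mathcal T)}\omega_n\,\rho(|T_n|)\Big\}.\tag{4}$$

*If the losses are $\eta$-exp-concave, it also satisfies*

$$\operatorname{Reg}_T(f)\le\inf_{\mathcal T\in\mathcal P(\mathcal T_0)}\Big\{\beta_3|\mathcal L(\mathcal T)|+G\psi\sum_{n\in\mathcal L(\mathcal T)}\omega_n\,\rho(|T_n|)\Big\}.\tag{5}$$

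*With $\mu=\frac12\min\{\eta,\frac1{2GB}\}$, the constants are*

$$\beta_1=6GB\sqrt\Lambda,\qquad\beta_2=21GB\Lambda,\qquad\beta_3=\beta_2+\frac{9\Lambda}{2\mu},\qquad\psi=(6\varphi+4)\sqrt\Lambda .$$

The proof is in Appendix B.

**Comparison with LGW.** Inequalities (4) and (5) are those of the full version of the LGW theorem, with explicit constants in place of the constants $C_1,\dots,C_4$ of their subroutines. Those constants contain logarithms. For the known parameter-free rules, $C_1$ is at best of order $\sqrt{\log T}$, which is the order of $\sqrt\Lambda$ for any core tree of depth polynomial in $T$. The factor $B$ is absent from their $\beta_i$ because they take $G$ to bound the products of gradients and predictions as well.

**Rates.** Take $d=\alpha=1$, $\mathcal X=[0,1]$, a complete core tree with at least $T$ leaves, and a Lipschitz constant $L\in[1,T]$. For a pruning into $k$ equal cells, the last sum in (4) and (5) is at most $L\sqrt{T/k}$. Up to logarithms, $k\approx L$ gives regret $\sqrt{LT}$ for convex losses, and $k\approx L^{2/3}T^{1/3}$ gives $L^{2/3}T^{1/3}$ for exp-concave losses.

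**The original algorithm.** For completeness we recall the two layers of Algorithm 2 of LGW.

*Experts.* There is an expert $i=(n,\gamma)$ for each $n\in\mathcal N(\mathcal T_0)$ and each $\gamma\in\{-B+kT^{-1/2}:0\le k<K\}$, where $K=\lceil2B\sqrt T\rceil$. It is awake when $t\in T_n$. It holds one coefficient $\theta_{m,t}$ for each node $m$ in the first $D'\ge\max\{1,\lfloor\frac1d\log_2T\rfloor\}$ levels of the tree rooted at $n$. The coefficient of $n$ starts at $\gamma$ and the others start at $0$.

When awake, the expert computes $p_{i,t}=\sum_m\theta_{m,t}\mathbf 1\{t\in T_m\}$ and proposes its clipping $q_{i,t}$ to $[-B,B]$. Each coefficient is updated with the gradient $g_{m,t}=\ell_t'(p_{i,t})\mathbf 1\{t\in T_m\}$ by a rule assumed to satisfy, whenever $|\theta-\theta_{m,1}|\le2B$,

$$\sum_tg_{m,t}(\theta_{m,t}-\theta)\le|\theta-\theta_{m,1}|\Big(C_1\sqrt{\textstyle\sum_tg_{m,t}^2}+C_2G\Big)+\xi.\tag{A1}$$

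*Aggregation.* Given a probability vector $w_t$ on the experts, $\hat y_t$ is the $w_t$-weighted mean of the awake proposals. Expert $i$ is charged $v_{i,t}=g_tq_{i,t}$ if it is awake, and $v_{i,t}=g_t\hat y_t$ otherwise. Let $\bar G$ bound all $|v_{i,t}|$; the value $\bar G=GB$ always does. With $r_{i,t}=w_t^\top v_t-v_{i,t}$ and $\Lambda_0=\log(K|\mathcal N(\mathcal T_0)|)$, the weights are assumed to satisfy, for every $i$,

$$\sum_tr_{i,t}\le C_3\sqrt{\Lambda_0\textstyle\sum_tr_{i,t}^2}+C_4\bar G.\tag{A2}$$

The assumptions of LGW give (A1) and (A2) with $\xi=0$ and $\bar G=G$. We allow any $\xi\ge0$ because actual parameter-free rules need a small positive $\xi$. Indeed, a rule satisfying (A1) with $\xi=0$ and $\theta=\theta_{m,1}$ for all gradient sequences can never move.

**Theorem 3.** *Under (A1) and (A2), the LGW algorithm satisfies (4), and satisfies (5) for $\eta$-exp-concave losses, up to an additive term $\xi TD'$. With $\mu=\frac12\min\{\eta,\frac1{2\bar G}\}$, the constants are*

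$$\beta_1=2C_3\bar G\sqrt{\Lambda_0},\quad\beta_2=C_4\bar G+G\Big(C_1+\frac{C_2}{\sqrt T}\Big),\quad\beta_3=\beta_2+\frac{C_3^2\Lambda_0}{2\mu},\quad\psi=\varphi C_1+3C_2+2 .$$

The proof is in Appendix C. For $\xi=0$ and $\bar G=G$, these are the constants of LGW up to absolute numerical factors, which come from rounding and from the range of $\mu$. LGW write $\log_2N$ where $\rho$ has $\max\{1,\log_2N\}$, which differs only for cells visited once.

## 4 Conclusion and perspectives

Local adaptivity at the optimal rates follows from the two inequalities of Theorem 1, neither of which mentions smoothness. The proof bounds the regret on each cell separately. Hence $f$ may jump between the leaves of the pruning and may have a different exponent on each of them, with $\omega_n$, $\rho$ and $\psi$ computed leaf by leaf.

Like LGW, we treat only $\alpha\le1$. Tests multiplied by local polynomials in $x$ are a natural candidate for higher smoothness. It would also be useful to remove the grid $\Gamma$, which accounts for the factor $\sqrt T$ in the running time.

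## Appendix A. Proof of Theorem 1

**Step 1: The total wealth never increases.** In round $t$ it changes by $g_tA_t(\hat y_t)$. This vanishes if the zero of $A_t$ lies in $[-1,1]$. If the zero exceeds $1$, then $\hat y_t=1$ and $A_t(1)<0$, while $g_t\ge0$ by (1). A zero below $-1$ is symmetric.

At most $TD$ nodes of depth at most $D$ are visited, and the wealths of the other nodes never change. So the total wealth of the visited nodes, and hence each single wealth, stays at most $TD|\mathcal H||\mathcal R|=e^\Lambda$.

**Step 2: Taking logarithms.** Fix $n$ and $h$. Let $u_t=g_th(\hat y_t)\in[-2,2]$ and $U=\sum_{t\in T_n}u_t^2\le4T$. Step 1 gives $\sum_{t\in T_n}\log(1+\lambda u_t)\le\Lambda$. Since $\log(1+z)\ge z-z^2$ for $z\ge-1/2$,

$$\sum_{t\in T_n}u_t\le\frac\Lambda\lambda+\lambda U\qquad\text{for all }\lambda\in\mathcal R.$$

The number $\lambda^*=(U/\Lambda+16)^{-1/2}$ lies in $[\frac1{5\sqrt T},\frac14]$, so $\mathcal R$ contains some $\lambda\in(\lambda^*/2,\lambda^*]$. For this rate the right-hand side is at most $3\sqrt{\Lambda(U+16\Lambda)}\le3\sqrt{\Lambda U}+12\Lambda$. This proves (2).

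Taking $h=\pm1$ gives $|S_n|\le3\sqrt{\Lambda|T_n|}+12\Lambda$, which implies (3) when $|T_n|\ge36\Lambda$. Otherwise (3) follows from $|S_n|\le|T_n|$. ∎

## Appendix B. Proof of Theorem 2

Rescaling to $G=B=1$ divides the regret by $GB$, divides $\omega_n$ by $B$, and multiplies $\eta$ and $\mu$ by $GB$. The claimed bounds are invariant under this change, so we assume $G=B=1$.

Fix a pruning. The sets $T_n$ of its leaves partition the rounds, so we bound the regret on each visited leaf $n$ and then sum. Write $N=|T_n|\ge1$ and $\omega=\omega_n$.

**Step 1: Telescoping the competitor.** This step does not involve the algorithm. Let $m$ be a visited node $j\ge0$ generations below $n$. The interval $[\inf_{\mathcal X_m}f,\sup_{\mathcal X_m}f]$ has length at most $\omega2^{-\alpha j}$. All its points are therefore within $\frac12\omega2^{-\alpha j}\le\omega2^{-\alpha(j+1)}$ of its midpoint $c_m$. For $j\ge1$, the point $c_m$ also belongs to the interval of the parent, so $\theta_m:=c_m-c_{\mathrm p(m)}$ satisfies $|\theta_m|\le\omega2^{-\alpha j}$.

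Let $J=\lfloor\frac1d\log_2N\rfloor$, and let $\mathcal M$ be the set of visited descendants of $n$ in generations $1\le j<J$. They all have depth at most $D$. Telescoping along the path of $x_t$ gives, for $t\in T_n$,

$$f(x_t)=c_n+\sum_{m\in\mathcal M}\theta_m\mathbf 1\{t\in T_m\}+e_t,\qquad|e_t|\le\omega2^{-\alpha J}\le2\omega N^{-\alpha/d}.\tag{6}$$

Generation $j$ has at most $2^{dj}$ nodes, which share $N$ rounds. By Cauchy–Schwarz, the sum of $\sqrt{|T_m|}$ over that generation is at most $\sqrt{2^{dj}N}$. Therefore

$$\sum_{t\in T_n}|e_t|\le2\omega\rho(N),\qquad\sum_{m\in\mathcal M}|\theta_m|\sqrt{|T_m|}\le\omega\sqrt N\sum_{1\le j<J}2^{j(d/2-\alpha)}\le\varphi\,\omega\rho(N).\tag{7}$$

For the last inequality, the geometric sum is at most $\varphi$ if $d<2\alpha$, at most $J$ if $d=2\alpha$, and at most $\varphi2^{J(d/2-\alpha)}\le\varphi N^{1/2-\alpha/d}$ if $d>2\alpha$.

**Step 2: Bounding the linearized regret.** Let $r_t=g_t(\hat y_t-f(x_t))$ and $V=\sum_{t\in T_n}r_t^2$. Choose $\gamma\in\Gamma$ with $|\gamma-c_n|\le T^{-1/2}$. By (6),

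$$\sum_{t\in T_n}r_t=\underbrace{\sum_{t\in T_n}g_t(\hat y_t-\gamma)}_{R_1}+\underbrace{(\gamma-c_n)S_n-\sum_{m\in\mathcal M}\theta_mS_m-\sum_{t\in T_n}g_te_t}_{R_2}.$$

Each term of $R_1$ differs from $r_t$ by at most $|f(x_t)-\gamma|\le\omega/2+T^{-1/2}$. So (2) and the triangle inequality in $\mathbb R^N$ give

$$R_1\le3\sqrt\Lambda\,\big(\sqrt V+\tfrac12\omega\sqrt N+1\big)+12\Lambda .$$

By (3) and (7),

$$R_2\le6\sqrt\Lambda+6\sqrt\Lambda\,\varphi\,\omega\rho(N)+2\omega\rho(N).$$

Adding the two, and using $\Lambda\ge1$ and $\sqrt N\le\rho(N)$, we obtain

$$\sum_{t\in T_n}r_t\le3\sqrt{\Lambda V}+21\Lambda+\psi\,\omega\rho(N).\tag{8}$$

**Step 3: Conclusion.**

*• Case 1: convex losses.* The regret in round $t$ is at most $r_t$, and $V\le4N$. Summing (8) over the leaves, with $\sum_n\sqrt{|T_n|}\le\sqrt{T|\mathcal L(\mathcal T)|}$, proves (4).

*• Case 2: $\eta$-exp-concave losses.* We use the following inequality of Hazan et al. (2007), which holds at any scale. If $\hat y_t,y\in[-B,B]$, $r=g_t(\hat y_t-y)$, $0<2\mu\le\eta$ and $2\mu|r|\le1$, then

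$$\ell_t(\hat y_t)-\ell_t(y)\le r-\tfrac\mu2r^2.\tag{9}$$

Indeed, $e^{-2\mu\ell_t}$ is concave and so lies below its tangent at $\hat y_t$. This reads $e^{2\mu(\ell_t(\hat y_t)-\ell_t(y))}\le1+2\mu r$, and (9) follows from $\log(1+z)\le z-z^2/4$ on $(-1,1]$.

Here $|r_t|\le2$ and $2\mu=\min\{\eta,1/2\}$, so (9) applies with $y=f(x_t)$. The regret on $T_n$ is thus at most the right-hand side of (8) minus $\mu V/2$. Since $3\sqrt{\Lambda V}-\mu V/2\le9\Lambda/(2\mu)$, summing over the leaves proves (5). ∎

## Appendix C. Proof of Theorem 3

Fix a visited leaf $n$ of a pruning. We keep the notation of Step 1 of Appendix B, which did not use the normalization. Choose an expert $i=(n,\gamma)$ with $|\gamma-c_n|\le T^{-1/2}$. Following LGW, we split the regret on $T_n$ at this expert.

**Step 1: The forecaster against the expert.** The definition of $\hat y_t$ gives $w_t^\top v_t=g_t\hat y_t$. Hence $r_{i,t}=g_t(\hat y_t-q_{i,t})\mathbf 1\{t\in T_n\}$ and $|r_{i,t}|\le2\bar G$. As in Step 3 of Appendix B, combining (A2) with convexity or with (9) yields

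$$\sum_{t\in T_n}\big(\ell_t(\hat y_t)-\ell_t(q_{i,t})\big)\le C_4\bar G+\begin{cases}2C_3\bar G\sqrt{\Lambda_0N}&\text{for convex losses},\\ C_3^2\Lambda_0/(2\mu)&\text{for exp-concave losses}.\end{cases}$$

**Step 2: The expert against $f$.** Put $\theta_n=c_n$, and put $\theta_m=0$ for the descendants of $n$ outside $\mathcal M$. Clipping does not increase the loss, because $\ell_t$ is convex with a minimizer in $[-B,B]$. So convexity and (6) give

$$\sum_{t\in T_n}\big(\ell_t(q_{i,t})-\ell_t(f(x_t))\big)\le\sum_m\sum_tg_{m,t}(\theta_{m,t}-\theta_m)+G\sum_{t\in T_n}|e_t|.\tag{10}$$

With $b=\max\{\frac12,1-\frac\alpha d\}$, counting the nodes of each generation gives

$$\sum_{m\in\mathcal M}|\theta_m|\le\omega\sum_{1\le j<J}2^{jdb}\le\frac{\omega N^b}{\sqrt2-1}\le3\omega\rho(N).$$

Only the visited nodes of the expert contribute to (10), and there are at most $ND'$ of them. Applying (A1) to each, and then using (7), bounds (10) by

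$$\frac G{\sqrt T}\big(C_1\sqrt N+C_2\big)+G(\varphi C_1+3C_2+2)\,\omega\rho(N)+\xi ND'.$$

Add the two steps, use $N\le T$ in the first term of the last display, and sum over the leaves as in Appendix B. This gives (4) and (5) with the stated constants. ∎
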